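# On recursion operators for full-fledged nonlocal symmetries of heavenly equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahnová and Vojčák found recursion operators that act by matrix multiplication on full-fledged nonlocal symmetries of the reduced quasi-classical self-dual Yang–Mills equation. They asked whether such operators exist for equations of Monge–Ampère type, and conjectured that their own operators generate all the others. We answer the question for a class of Pfaffian equations in arbitrarily high dimension, which contains all five nonlinear normal forms of integrable symplectic Monge–Ampère equations in 4D. The covering obtained by expanding the Lax pair at regular spectral values admits only scalar recursion operators. In a larger covering we determine the whole algebra of recursion operators. It is a ring of rational functions, and its elements are hereditary matrix operators. The same method proves the conjecture.

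*MSC 2020:* 35B06. *Keywords:* heavenly equations, coverings, recursion operators, nonlocal symmetries.

## Introduction

Recursion operators are the usual source of infinite hierarchies of symmetries of integrable equations. In more than two independent variables they are normally given as Bäcklund auto-transformations of the linearized equation [11, 12]. Such a transformation produces only shadows of nonlocal symmetries. Each shadow must then be lifted to a covering, and the lift need not exist.

Jahnová and Vojčák [6] removed this difficulty for the reduced quasi-classical self-dual Yang–Mills equation (rYME)
$$u_{yz}=u_{tx}-u_zu_{xx}+u_xu_{xz}. \tag{1}$$
In a covering $\tau^W$ built from expansions of the Lax pair, they found two commuting invertible matrices $\mathcal R^q,\mathcal R^m$ that map full-fledged symmetries to full-fledged symmetries; see also [7]. They left two problems open. Is there a similar construction beyond linearly degenerate equations, for instance for an equation of Monge–Ampère type? Do $\mathcal R^q$, $\mathcal R^m$ and their inverses generate all recursion operators in $\tau^W$?

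We solve both. For the first we consider the equations
$$\operatorname{Pf}\big(a_ib_ju-a_jb_iu+\omega_{ij}\big)_{i,j=1}^{2k}=0, \tag{2}$$
where $a_i,b_i$ are constant vector fields and $\omega$ is a constant skew matrix. These are the TED equations of Konopelchenko and Schief [8] and their travelling wave reductions. They include every nonlinear equation in the Doubrov–Ferapontov list [3]. Our results are as follows.

- To each finite set $\Sigma$ of regular spectral values we attach a covering of (2) and find all its recursion operators. For the 4D heavenly equations they form the ring of rational functions with poles in $\Sigma$ (Theorem 1).
- The recipe of [6] does not carry over directly. The Lax pair expanded at $\Sigma$ admits only scalar recursion operators, and so does the covering by normalized twistor coordinates (Theorem 2).
- The recursion operators of the rYME in $\tau^W$ are exactly the Laurent polynomials in $\mathcal R^q,\mathcal R^m$ (Theorem 3).

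Several ingredients are known. Darboux coordinates of a closed two-form, and the action of Hamiltonian loop algebras on them, are standard for heavenly equations [14, 2]. Our additional variable $S$ is an analogue of the $S$-function of dispersionless hierarchies [15]. Dunajski and Mason [4] showed that the recursion operator for shadows multiplies twistor data by a rational function. Lelito and Morozov [9] constructed full-fledged nonlocal symmetries of the second heavenly equation. Our classification starts from the classical principle that the leading symbol of a symmetry of a wave operator is constant along null geodesics, cf. [5]. We know of no earlier construction or classification of full-fledged recursion operators for (2).

Section 1 fixes the terminology. Section 2 constructs the coverings and the operators, and Section 3 contains the three theorems. Section 4 describes the action on symmetries. Two proofs are placed in the appendices.

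## 1. Preliminaries

We use the language of [1]. Let $\tilde{\mathcal E}\to\mathcal E$ be a covering of a scalar equation for $u(x^1,\dots,x^n)$. All considerations are local, on a sufficiently small coordinate box in $\tilde{\mathcal E}$. Let $\mathcal F$ be the algebra of smooth functions of finitely many internal coordinates. Let $\mathcal D$ be the ring of operators in the total derivatives $D_i$ with coefficients in $\mathcal F$.

The vertical differential $\delta$ commutes with the $D_i$. The Cartan one-forms make up a $\mathcal D$-module $M$, generated by $p=\delta u$ and the differentials of the nonlocal variables. These generators satisfy the linearized equations of $\tilde{\mathcal E}$, that is, its *tangent equation*. In particular $\ell p=0$, where $\ell$ is the linearization of $\mathcal E$.

A *full-fledged symmetry* is a vertical vector field $X$ commuting with the $D_i$. The values of the generators on $X$ form its generating function, and $p(X)$ is its *shadow*.

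A *recursion operator* is a row-finite matrix over $\mathcal D$ that maps the tangent equation of $\tilde{\mathcal E}$ to itself. Two matrices are identified if they agree on the tangent equation. This is the class in which operators are sought in [6, Sec. 2], and we read the conjecture of [6] in this class. Equivalently, a recursion operator $\mathcal R$ is a $\mathcal D$-linear endomorphism $\mu\mapsto\mu\circ\mathcal R$ of $M$. We call it a *matrix operator* if its entries are functions.

## 2. Coverings and recursion operators for full-fledged nonlocal symmetries of heavenly equations

Let $k\ge2$, and let $W=\mathbb R^{2k}$ have basis $e_i$ and dual basis $e^i$. Let $a_i,b_i$, $1\le i\le 2k$, be constant linear combinations of $D_1,\dots,D_n$ which together span all of them. On $\Lambda W^*$-valued functions put
$$d_a=\sum e^i\wedge a_i,\qquad d_b=\sum e^i\wedge b_i,\qquad d_\lambda=d_a-\lambda d_b .$$
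Then $d_\lambda^2=0$ and $d_\lambda d_b=d_ad_b$. Equation (2) reads
$$\Omega^k=0,\qquad \Omega=d_ad_bu+\omega .$$
A number $c\in\mathbb R$ is *regular* if the $2k$ fields $a_i-cb_i$ are linearly independent. We assume that a regular value exists, so that all but finitely many values are regular.

We work where $\Omega$ is nondegenerate on $W'=\langle e_1,\dots,e_{2k-2}\rangle$. Let $v_1,v_2$ be a basis of $\ker\Omega$, and set
$$A_s=\sum v_s^ia_i,\qquad B_s=\sum v_s^ib_i,\qquad L_s=A_s-\lambda B_s,\qquad s=1,2 .$$
The linearized equation $\Omega^{k-1}\wedge d_ad_bp=0$ can be written as $\ell p:=(d_ad_bp)(v_1,v_2)=0$. Its symbol is
$$h=A_1B_2-A_2B_1. \tag{3}$$
From now on $\mathcal E$ is the open part of (2) where, in addition, $h$ has rank four. This means that $A_1,A_2,B_1,B_2$ are independent.

Expanding $\Omega_{12}\Omega_{34}-\Omega_{13}\Omega_{24}+\Omega_{14}\Omega_{23}$ gives the following examples, with $e^{ij}=e^i\wedge e^j$.

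| Equation | $(a_i)$ | $(b_i)$ | $\omega$ |
|---|---|---|---|
| second heavenly, $u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2=0$ | $0,0,D_1,D_2$ | $D_1,D_2,-D_4,D_3$ | $-e^{12}$ |
| modified heavenly, $u_{13}=u_{12}u_{44}-u_{14}u_{24}$ | $0,0,D_1,D_4$ | $D_2,D_4,0,D_3$ | $e^{12}$ |
| first heavenly, $u_{13}u_{24}-u_{14}u_{23}=1$ | $0,0,D_1,D_2$ | $D_3,D_4,0,0$ | $e^{12}+e^{34}$ |
| Husain, $u_{11}+u_{22}+u_{13}u_{24}-u_{14}u_{23}=0$ | $0,0,D_1,D_2$ | $D_3,D_4,-D_2,D_1$ | $-e^{12}$ |
| general heavenly, $\operatorname{Pf}((\lambda_i-\lambda_j)u_{ij})=0$, $\lambda_i$ distinct | $\lambda_iD_i$ | $D_i$ | $0$ |
| 6D heavenly, $u_{15}+u_{26}+u_{13}u_{24}-u_{14}u_{23}=0$ | $0,0,D_1,D_2$ | $D_3,D_4,-D_6,D_5$ | $-e^{12}$ |

In each case our assumptions hold at a generic point. The regular values are $c\ne\lambda_i$ for the general heavenly equation and $c\ne0$ for the others. By [3, Thm. 4], over $\mathbb C$ every integrable nondegenerate symplectic Monge–Ampère equation in 4D is $Sp(8)$-equivalent to the linear wave equation or to one of the first five.

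Fix a finite nonempty set $\Sigma$ of regular values. For $c\in\Sigma$ put $\varepsilon=\lambda-c$. Choose linear coordinates $y^1,\dots,y^{2k},\zeta^1,\dots,\zeta^{n-2k}$, with coefficients in $\mathbb R[[\varepsilon]]$, in which $a_i-\lambda b_i=\partial/\partial y^i$. The form $\theta_c=\sum_{i<j}\omega_{ij}y^ie^j$ satisfies $d_\lambda\theta_c=\omega$.

For each $c\in\Sigma$ introduce power series $S,P_\alpha,Q^\alpha$ in $\varepsilon$, $1\le\alpha\le k-1$, subject to
$$d_\lambda S+\sum_\alpha P_\alpha\, d_\lambda Q^\alpha=d_bu+\theta_c . \tag{4}$$
We usually omit the index $c$. A subscript $c,j$ denotes the coefficient of $\varepsilon^j$ in the series attached to $c$. Applying $d_\lambda$ to (4) gives
$$\sum_\alpha d_\lambda P_\alpha\wedge d_\lambda Q^\alpha=\Omega . \tag{5}$$

**Proposition 1.** *Equations (4), $c\in\Sigma$, define a covering $\tau_\Sigma:\tilde{\mathcal E}_\Sigma\to\mathcal E$.*

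The proof is given in Appendix A.

Write $\Psi=(P,Q)$, and let $\langle\,,\rangle$ be the standard symplectic form on $\mathbb R^{2k-2}$. For $v\in W$ put $Tv=(d_\lambda\Psi)(v)$. By (5),
$$\langle Tv,Tv'\rangle=\Omega(v,v').$$
Hence $T$ is invertible on $W'$ and vanishes on $\ker\Omega$. The latter says that the components of $\Psi$ solve the Lax pair $L_1\psi=L_2\psi=0$.

Define series $H$ and $w$, the second with values in $W'$, by
$$H=\delta S+\sum P_\alpha\,\delta Q^\alpha,\qquad Tw=\delta\Psi. \tag{6}$$
This change of generators and its inverse are row-finite matrices of functions. The linearization of (4) is $d_\lambda H+\sum(\delta P_\alpha\, d_\lambda Q^\alpha-\delta Q^\alpha\, d_\lambda P_\alpha)=d_bp$, that is,
$$d_\lambda H+\iota_w\Omega=d_bp. \tag{7}$$
Applying $d_\lambda$ and multiplying by $\Omega^{k-1}$, which annihilates every $d_\lambda P_\alpha$ and $d_\lambda Q^\alpha$, we recover $\ell p=0$. So (7) is the whole tangent equation. Evaluated on $W'$, it expresses $w$ through $H$ and $p$. Evaluated on $v_s$, it gives
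$$(A_s-cB_s)H_{c,j}=B_sH_{c,j-1},\qquad j\ge0,\quad H_{c,-1}:=p. \tag{8}$$

Let $\mathcal O_\Sigma$ be the algebra of finite sums
$$f=f_\infty(x)+\sum_{c\in\Sigma,\ j\ge0}\frac{f_{c,j}(x)}{(\lambda-c)^{j+1}}\qquad\text{with}\quad d_\lambda f=0$$
and smooth coefficients. Letting $\lambda\to\infty$ shows that $d_bf_\infty=0$. If $n=2k$, as for the five 4D equations, the coefficients are constant and $\mathcal O_\Sigma=\mathbb R[(\lambda-c)^{-1}:c\in\Sigma]$.

For a family $g=(g_c)_{c\in\Sigma}$ of Laurent series, let $g_-$ be the sum of their principal parts and $\operatorname{Res}g$ the sum of their residues. Put $g_+=(g_c-g_-)_{c\in\Sigma}$. Thus $g_+$ is a family of power series, and $g_-=\lambda^{-1}\operatorname{Res}g+O(\lambda^{-2})$ at infinity.

**Proposition 2.** *For every $f\in\mathcal O_\Sigma$ the formulas*
$$\hat p=f_\infty p+\operatorname{Res}(fH),\qquad \hat H=(fH)_+,\qquad \hat w=(fw)_+ \tag{9}$$
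*define a matrix recursion operator $\mathcal R_f$ in $\tau_\Sigma$. Moreover, $\mathcal R_1$ is the identity and $\mathcal R_f\mathcal R_g=\mathcal R_{fg}$.*

*Proof.* By (7) and $d_\lambda f=0$,
$$d_\lambda\hat H+\iota_{\hat w}\Omega=f\,d_bp-d_\lambda(fH)_--\iota_{(fw)_-}\Omega .$$
Since $\Omega$ does not depend on $\lambda$, the right-hand side is one rational function, the same for all $c$, with finite poles only in $\Sigma$. The left-hand side is a power series at each $c$, so these poles are absent. At infinity the right-hand side tends to $f_\infty d_bp+d_b\operatorname{Res}(fH)=d_b\hat p$. It therefore equals $d_b\hat p$ identically, and $(\hat p,\hat H,\hat w)$ solves (7). By (6), the map is a row-finite matrix of functions in the generators $p,\delta S,\delta\Psi$ as well.

The function $f\cdot(gH)_-$ is rational, has poles only in $\Sigma$, and vanishes at infinity. Hence
$$(f(gH)_+)_+=(fgH)_+,\qquad \operatorname{Res}(f(gH)_+)=\operatorname{Res}(fgH)-f_\infty\operatorname{Res}(gH).$$
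The first identity also holds for $w$. Substitution in (9) gives $\mathcal R_f\mathcal R_g=\mathcal R_{fg}$. ∎

We write
$$p_f=p\circ\mathcal R_f=f_\infty p+\sum f_{c,j}H_{c,j}.$$

*Remark 1.* For $f=(\lambda-c)^{-1}$, equation (8) gives the conventional recursion for shadows, $(A_s-cB_s)\hat p=B_sp$. The operator attached to $(\lambda-c)/(\lambda-c')$, $c,c'\in\Sigma$, is invertible. Three spectral values thus yield two commuting invertible matrices, as in [6].

We shall need some invisible symmetries. Fix $c\in\Sigma$ and a polynomial $g(P,Q,\zeta,\varepsilon)$. Let $X_g$ act only on the series attached to $c$, by
$$X_g(P_\alpha)=-g_{Q^\alpha},\qquad X_g(Q^\alpha)=g_{P_\alpha},\qquad X_g(S)=g-\sum P_\alpha g_{P_\alpha}. \tag{10}$$
Its flow preserves $dS+\sum P_\alpha dQ^\alpha$ for fixed $\zeta,\varepsilon$, and so preserves (4). Thus $X_g$ is a symmetry with $p(X_g)=0$ and $H(X_g)=g$ at $c$.

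## 3. The algebra of all recursion operators

We first treat an arbitrary covering of a second-order equation whose linearization has symbol (3), with $A_s,B_s$ independent. Complete these fields to a frame by $C_1,\dots,C_{n-4}$, and regard all of them as linear forms in a covector $\xi$.

The cone $h=0$ contains the linear subspaces
$$\Pi_\lambda=\{\xi: A_s(\xi)=\lambda B_s(\xi),\ s=1,2\},$$
and $\lambda,B,C$ are coordinates on its part $B\neq0$. For a finite set $\Sigma\subset\mathcal F$, consider the ring of functions on the cone
$$\Gamma=\mathcal F[\lambda,\ (\lambda-c)^{-1}\ (c\in\Sigma),\ B,\ C],$$
graded by the degree in $B,C$.

Choose generators of $M$ over $\mathcal D$, including $p$. Let $M^N$ be the $\mathcal F$-span of their derivatives of order at most $N$, with $M^{-1}=0$. We say that the covering *has symbols in* $\Gamma$ if:

- $M$ has an $\mathcal F$-basis of such derivatives, whose members of order at most $N$ span $M^N$;
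- there are $\mathcal F$-linear maps $\sigma:M^N/M^{N-1}\to\Gamma_N$ with $\sigma(p)=1$ and $\sigma(D_i\mu)=\xi_i\sigma(\mu)$, and the symbols of the basis members of order $N$ are linearly independent over every point.

Over each point, $\Gamma$ specializes to an integral domain. Consequently, if $\Delta$ is a nowhere vanishing combination of the $D_i$, then
$$\Delta\mu\in M^N\ \Longrightarrow\ \mu\in M^{N-1}. \tag{11}$$
In particular, $\Delta$ is injective on $M$.

**Lemma 1.** *Let a covering have symbols in $\Gamma$, and suppose that:*

*(a) some solution $\mu_0\in M^0$ of $\ell\mu_0=0$ has symbol $\lambda$ or $(\lambda-c)^{-1}$, with $c$ constant;*

*(b) for some $r$ and all $\xi$ on the cone we have $\delta h(\xi)\in M^r$, and its symbol $\kappa(\xi,\eta)$ in degree $r$ does not vanish identically on $\Pi_\lambda\times\Pi_\lambda$, over any point and for all but finitely many $\lambda$.*

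*Then every solution $\mu\in M$ of $\ell\mu=0$ lies in $M^0$, and its symbol $\Phi(\lambda)$ satisfies $L_1\Phi=L_2\Phi=0$.*

The proof is given in Appendix B.

**Lemma 2.** *The covering $\tau_\Sigma$ has symbols in $\Gamma$, with generators $p,H_{c,j}$ and $\sigma(H_{c,j})=(\lambda-c)^{-j-1}$. All relations in $M$ follow from (7).*

*Proof.* By (6) and (7), these forms generate $M$. Using $\ell p=0$ and (8), we can rewrite any derivative of a generator, without raising its order, as a combination of:

1. ordered monomials in $A,B,C$, not divisible by $A_1B_2$, applied to $p$;
2. ordered monomials in $B,C$ applied to the $H_{c,j}$.

The proposed symbols satisfy the leading parts of the relations used, so the rewriting respects symbols. The symbols of type 1 form a basis of the polynomials on the cone, and they are polynomial in $\lambda$. Those of type 2 have independent principal parts at the points of $\Sigma$.

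It remains to show that the listed forms are independent in $M$. Suppose a combination vanishes at a point and involves $H_{c,j}$, with $j$ maximal for this $c$. Evaluate it on $X_{\varepsilon^jg}$, where $g=g(P,Q,\zeta)$. The result is a nonzero operator in $B,C$ applied to $g(\Psi,\zeta)|_{\varepsilon=0}$.

The $n-2$ functions $(\Psi,\zeta)|_{\varepsilon=0}$ have independent total differentials and are annihilated by $A_s-cB_s$. Hence the matrix of their derivatives along $B,C$ is invertible, and the result cannot vanish for all $g$. So only forms of type 1 occur. They are independent on $\mathcal E$, and therefore on its covering. ∎

**Proposition 3.** *In $\tau_\Sigma$, the solutions $\mu\in M$ of $\ell\mu=0$ are exactly the forms $p_f$, $f\in\mathcal O_\Sigma$.*

*Proof.* Each $p_f$ is a solution by Proposition 2, and $\sigma(p_f)=f$. This also gives condition (a) of Lemma 1.

For covectors $\gamma,\gamma'\in W^*$ annihilating $\ker\Omega$, define $\pi$ by
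$$\Omega^{k-2}\wedge\gamma\wedge\gamma'=\pi(\gamma,\gamma')\,\Omega^{k-1}.$$
It is a nondegenerate skew form on the annihilator of $\ker\Omega$. Put $a(\xi)=\sum a_i(\xi)e^i$, define $b(\xi)$ likewise, and let $\xi_\lambda=a(\xi)-\lambda b(\xi)$. For regular $\lambda$, the map $\xi\mapsto\xi_\lambda$ sends $\Pi_\lambda$ onto this annihilator.

Up to a nonvanishing factor, $h(\xi)$ equals $\Omega^{k-1}\wedge a(\xi)\wedge b(\xi)$. On the cone, $\delta h$ is therefore proportional to $\Omega^{k-2}\wedge d_ad_bp\wedge a(\xi)\wedge b(\xi)$, which lies in $M^2$. Since $a(\xi)\wedge b(\xi)=\xi_\lambda\wedge b(\xi)$, its symbol on $\Pi_\lambda\times\Pi_\lambda$ is a nonzero multiple of
$$\pi(\xi_\lambda,\eta_\lambda)\,\big(B_1(\eta)B_2(\xi)-B_2(\eta)B_1(\xi)\big).$$
Both factors are nonzero polynomials for regular $\lambda$. This proves (b).

By Lemma 1, any solution $\mu$ lies in $M^0$, and its symbol satisfies $\Omega^{k-1}\wedge d_\lambda\Phi=0$. Fix a regular $\lambda\notin\Sigma$ and apply $\delta$:
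$$\Omega^{k-1}\wedge d_\lambda\delta\Phi+(k-1)\,\Omega^{k-2}\wedge d_ad_bp\wedge d_\lambda\Phi=0 .$$
Thus $L_s\delta\Phi\in M^2$, and $\delta\Phi\in M^1$ by (11). Take the symbol of degree two at $\eta\in\Pi_\lambda$. The first term drops out, and we obtain
$$\pi(\eta_\lambda,d_\lambda\Phi)\;\Omega^{k-1}\wedge b(\eta)=0 .$$
The last factor is nonzero when $B(\eta)\ne0$. As $\pi$ is nondegenerate, $d_\lambda\Phi=0$.

Now $(a_1-\lambda b_1)\delta\Phi=0$, so $\delta\Phi=0$ by (11). This holds for infinitely many $\lambda$, so the partial fraction coefficients of $\Phi$ depend on $x$ only. Hence $\Phi\in\mathcal O_\Sigma$ and $\mu=p_\Phi$. ∎

**Theorem 1.** *The map $f\mapsto\mathcal R_f$ is an isomorphism of $\mathcal O_\Sigma$ onto the algebra of all recursion operators of (2) in $\tau_\Sigma$. In particular, all of them are matrix operators, and they commute.*

*Proof.* The map is a homomorphism by Proposition 2. It is injective because $\sigma(p_f)=f$.

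If $\mathcal R$ is a recursion operator, then $\ell(p\circ\mathcal R)=0$, so $p\circ\mathcal R=p_f$ for some $f$. The endomorphism of $M$ defined by $\mathcal R-\mathcal R_f$ annihilates $p$. By (8), (11) and induction on $j$, it annihilates every $H_{c,j}$. It is therefore zero. ∎

The variable $S$ cannot be dropped. Let $\tau'_\Sigma$ be the covering by the twistor coordinates $P,Q$, defined by (5). Let $\tau''_\Sigma$ be the covering by one series $\psi$ at each $c\in\Sigma$, defined by $L_1\psi=L_2\psi=0$, on the set where $d_c\psi_{c,0}\neq0$. The latter is the analogue of the coverings used in [6].

**Theorem 2.** *Every recursion operator of (2) in $\tau'_\Sigma$ or $\tau''_\Sigma$ is a constant multiple of the identity.*

*Proof.* Forgetting $S$, or keeping only $\psi=Q^1$, projects $\tilde{\mathcal E}_\Sigma$ onto these coverings. For $\tau''_\Sigma$ we use the fact that a first integral with nonzero differential can be taken as a Darboux coordinate. Both projections are submersions. In the first case $S$ is recovered by the Poincaré lemma. In the second, the fields (10) change $Q^1$ by an arbitrary first integral. Hence both modules of Cartan forms embed in $M$.

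Let $\mathcal R$ be a recursion operator in one of the two coverings. By Proposition 3, $p\circ\mathcal R=p_f$. Consider the symmetry of $\tilde{\mathcal E}_\Sigma$ that shifts $S_{c,j}$ by a constant. The form $p\circ\mathcal R$ vanishes on it, while $p_f$ takes the value $f_{c,j}$. So $f=f_\infty$. Then $d_af=d_bf=0$, and $f$ is constant.

Linearizing $L_1\psi=0$, for any retained component $\psi$ of $\Psi$, gives
$$(A_1-cB_1)\,\delta\psi_{c,j}-B_1\,\delta\psi_{c,j-1}\in\mathcal Dp,\qquad \psi_{c,-1}=0 .$$
Since $\mathcal R-f$ annihilates $p$, it annihilates all $\delta\psi_{c,j}$, by (11) and induction. ∎

We turn to the rYME (1), where $p=\delta u$ again. Put
$$A_1=D_y-u_xD_x,\qquad A_2=D_t-u_zD_x,\qquad B_1=D_x,\qquad B_2=D_z .$$
The covering $\tau^W$ of [6] is
$$A_sq_\alpha=B_sq_{\alpha-1},\qquad (tA_s+zB_s)m_\alpha=-B_sm_{\alpha-1},\qquad B_sr_\beta=-A_sr_{\beta-1},$$
where $\alpha\ge0$, $\beta\ge1$, $q_{-1}=m_{-1}=0$ and $r_0=-u$. Its nonlocal coordinates are the $x,z$-derivatives of $q_\alpha,m_\alpha$ and the $y,t$-derivatives of $r_\beta$. We work where $zt\,q_{0,x}m_{0,x}\ne0$. By [6, Props. 1–3], the formulas
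$$\begin{aligned}\hat p&=u_xp+\delta r_1, & \widehat{\delta q}_\alpha&=q_{\alpha,x}p+\delta q_{\alpha-1},\\ \widehat{\delta m}_\alpha&=m_{\alpha,x}p-(\delta m_{\alpha-1}+z\,\delta m_\alpha)/t,\quad & \widehat{\delta r}_\beta&=r_{\beta,x}p-\delta r_{\beta+1}\end{aligned}$$
define a recursion operator $\mathcal R^q$. The matrix $\mathcal R^m=t\mathcal R^q+z\mathcal I$ is another one, and both have inverses that are matrix recursion operators.

**Theorem 3.** *The operators $(\mathcal R^q)^i(\mathcal R^m)^j$, $i,j\in\mathbb Z$, form a basis of the real algebra of all recursion operators of the rYME in $\tau^W$.*

*Proof.* The tangent equation consists of $\ell p=0$ and
$$\begin{aligned}A_s\delta q_\alpha&=B_s\delta q_{\alpha-1}+q_{\alpha,x}B_sp,\\ (tA_s+zB_s)\delta m_\alpha&=-B_s\delta m_{\alpha-1}+t\,m_{\alpha,x}B_sp,\\ B_s\delta r_\beta&=-A_s\delta r_{\beta-1}+r_{\beta-1,x}B_sp .\end{aligned}\tag{12}$$
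These relations reduce any derivative of a generator to differentials of internal coordinates without raising the order. Take $\Sigma=\{0,-z/t\}$. The leading parts of (12) hold if we define
$$\begin{aligned}\lambda\,\sigma(\delta q_\alpha)&=\sigma(\delta q_{\alpha-1})+q_{\alpha,x},\\ (t\lambda+z)\,\sigma(\delta m_\alpha)&=t\,m_{\alpha,x}-\sigma(\delta m_{\alpha-1}),\\ \sigma(\delta r_\beta)&=r_{\beta-1,x}-\lambda\,\sigma(\delta r_{\beta-1}).\end{aligned}\tag{13}$$

Let $i+j=N$. The symbols of $D_x^iD_z^j\delta q_\alpha$ and $D_x^iD_z^j\delta m_\alpha$ have their only poles at $0$ and $-z/t$ respectively, of order $\alpha+1$. The symbol of $D_y^iD_t^j\delta r_\beta$ is a polynomial in $\lambda$ of degree $N+\beta$. In all three cases the leading coefficient is a nonzero multiple of $\xi_x^i\xi_z^j$. Symbols of derivatives of $p$ of order $N$ have degree at most $N$ in $\lambda$. So the symbols of the basis are independent, and $\tau^W$ has symbols in $\Gamma$.

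By (13), $\mathcal R^q$ and $\mathcal R^m$ multiply symbols on $M^0$ by $\lambda$ and $t\lambda+z$. This gives (a). Condition (b) holds with $r=1$ and $\kappa=\xi_x(\xi_x\eta_z-\xi_z\eta_x)$.

For any recursion operator $\mathcal R$, Lemma 1 now shows that $p\circ\mathcal R\in M^0$ and that its symbol satisfies $L_s\Phi=0$. Applying $\delta$ at fixed $\lambda\notin\Sigma$ gives
$$L_s\,\delta\Phi=(D_x\Phi)\,B_sp .$$
By (11), $\delta\Phi\in M^0$. The symbol of degree one, restricted to $\Pi_\lambda$, yields $D_x\Phi=0$. Then $\delta\Phi=0$ by (11). Therefore $\Phi=\Phi(z,t,\lambda)$ and $\Phi_t=\lambda\Phi_z$.

For large $N$, the function $F=\lambda^N(t\lambda+z)^N\Phi$ is a polynomial $\sum_{j=0}^dF_j\lambda^j$ and solves the same equation. From $\partial_tF_j=\partial_zF_{j-1}$, with $F_{-1}=F_{d+1}=0$, we get
$$\partial_t^{j+1}F_j=\partial_z^{d-j+1}F_j=0 .$$
So $F$ is polynomial in all its arguments, and $F=F(t\lambda+z,0,\lambda)$. Hence $\Phi$ is a real Laurent polynomial in $\lambda$ and $t\lambda+z$.

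Subtract from $\mathcal R$ the same Laurent polynomial in $\mathcal R^q,\mathcal R^m$. The difference annihilates $p$, and by (11) and (12) it annihilates all generators. Finally, the functions $\lambda^i(t\lambda+z)^j$ are linearly independent over $\mathbb R$. ∎

In particular, $(\mathcal R^q)^{\pm1}$ and $(\mathcal R^m)^{\pm1}$ generate the algebra and none of the four can be omitted. This is the conjecture of [6, Sec. 3].

## 4. Actions of the recursion operators on $\tau_\Sigma$-symmetries

We abbreviate $\mathcal R_fX$ to $f\cdot X$. The computation below is the usual one for the $r$-matrix of a splitting [13].

**Proposition 4.** *For all $f,g\in\mathcal O_\Sigma$ and all vertical fields $X,Y$,*
$$N_{f,g}(X,Y):=[f\cdot X,g\cdot Y]-f\cdot[X,g\cdot Y]-g\cdot[f\cdot X,Y]+fg\cdot[X,Y]=0 .$$
*Thus the recursion operators in $\tau_\Sigma$ are hereditary and pairwise compatible.*

*Proof.* Since the operators commute, $N_{f,g}$ is a tensor. Cartan's formula and $\delta p=0$ give
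$$p(N_{f,g}(X,Y))=\delta p_f(X,g\cdot Y)+\delta p_g(f\cdot X,Y)-\delta p_{fg}(X,Y).$$
By (6), $\delta H(X,Y)=\Omega(w(X),w(Y))$. With $U=f\,w(X)$ and $V=g\,w(Y)$, the right-hand side becomes
$$\operatorname{Res}\big(\Omega(U,V_+)+\Omega(U_+,V)-\Omega(U,V)\big)=\operatorname{Res}\Omega(U_+,V_+)-\operatorname{Res}\Omega(U_-,V_-).$$
The first term vanishes because it has no poles. The second vanishes because $\Omega(U_-,V_-)$ is rational and $O(\lambda^{-2})$ at infinity.

Expanding the definition gives, for $f'\in\mathcal O_\Sigma$,
$$f'\cdot N_{f,g}(X,Y)=N_{f'f,g}(X,Y)-N_{f',g}(f\cdot X,Y).$$
So every $p_{f'}$ annihilates the values of $N_{f,g}$. This tensor is invariant under the $D_i$, and the forms $p_{f'}$ generate $M$ over $\mathcal D$. Hence $N_{f,g}=0$. ∎

**Corollary 1.** *Every $\tau_\Sigma$-symmetry $X$ determines a derivation $\rho_X$ of $\mathcal O_\Sigma$ such that, for all symmetries $X,Y$,*
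$$[f\cdot X,g\cdot Y]=fg\cdot[X,Y]+f\rho_X(g)\cdot Y-g\rho_Y(f)\cdot X. \tag{14}$$
*Each hierarchy $\mathcal O_\Sigma\cdot X$ is a Lie subalgebra, and it is commutative if $\rho_X=0$.*

*Proof.* The Lie derivative $\mathcal L_X\mathcal R_f$ is a $\mathcal D$-linear endomorphism of $M$. By Theorem 1 it equals $\mathcal R_{\rho_X(f)}$ for a unique $\rho_X(f)$. The Leibniz rule shows that $\rho_X$ is a derivation. Now substitute $[X,g\cdot Y]=g\cdot[X,Y]+\rho_X(g)\cdot Y$, and its counterpart for $Y$, into Proposition 4. ∎

In the examples, $\Sigma=\{c\}$ and $\mathcal R=\mathcal R_{1/(\lambda-c)}$. A subscript $0$ denotes the value at $\lambda=c$.

**Example 1.** For the second heavenly equation put $K_i=D_iS+PD_iQ$. The covering (4) is
$$-\lambda K_1=u_1,\quad -\lambda K_2=u_2+\frac{x^1}{\lambda}-\frac{x^4}{\lambda^2},\quad K_1+\lambda K_4=-u_4,\quad K_2-\lambda K_3=u_3 .$$
Here $Te_i=-\lambda D_i\Psi$ for $i=1,2$, and $\Omega_{12}=-1$. With $H=\delta S+P\,\delta Q$, formulas (9) become
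$$\hat p=\delta S_0+P_0\,\delta Q_0,\qquad \widehat{\delta S}=\frac{H-H_0}{\lambda-c}-P\,\widehat{\delta Q},$$
$$\widehat{\delta\Psi}=\frac{\delta\Psi+c\lambda\big(\langle\delta\Psi_0,D_2\Psi_0\rangle D_1\Psi-\langle\delta\Psi_0,D_1\Psi_0\rangle D_2\Psi\big)}{\lambda-c}.$$
All entries of this matrix are differential polynomials.

**Example 2.** Let $\omega=0$, as for the general heavenly and TED equations. Simultaneous scaling of $u,S,P$ is a symmetry $X$ with $p(X)=u$ and $H(X)=S$. Since $\mathcal L_Xp=p$ and $\mathcal L_XH=H$, we have
$$p\circ\mathcal L_X\mathcal R_f=\mathcal L_Xp_f-(\mathcal L_Xp)\circ\mathcal R_f=0,$$
so $\rho_X=0$. The full-fledged symmetries $\mathcal R^jX$, $j\geq0$, therefore commute. Their shadows $u,S_{c,0},S_{c,1},\dots$ are linearly independent, so the hierarchy is infinite.

**Example 3.** The fields (10) preserve $p$ and $H$, so $\rho_{X_g}=0$. They satisfy $[X_g,X_{g'}]=X_{\{g,g'\}}$, where $\{g,g'\}=\sum(g_{P_\alpha}g'_{Q^\alpha}-g_{Q^\alpha}g'_{P_\alpha})$. By (14),
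$$[\mathcal R^iX_g,\mathcal R^jX_{g'}]=\mathcal R^{i+j}X_{\{g,g'\}} .$$
The shadow of $\mathcal R^{j+1}X_g$ is the coefficient of $\varepsilon^j$ in $g(P,Q,\zeta,\varepsilon)$. So the Hamiltonian loop algebra familiar from [14] arises from invisible symmetries by matrix multiplication alone.

## 5. Conclusions and future prospects

Full-fledged recursion operators exist for all equations (2) satisfying the assumptions of Section 2, but their existence depends on the covering. The relevant quantity is the Hamiltonian $H$ of the variation of the Lax eigenfunctions. The eigenfunctions determine only derivatives of $H$, and the variable $S$ supplies $H$ itself. Once it is present, the recursion operators are exactly the multiplications by elements of $\mathcal O_\Sigma$.

Theorems 1 and 2 do not cover expansions at the finitely many irregular spectral values, where the Darboux coordinates may acquire poles. It would be useful to include these values. Another natural problem is to extend Lemma 1 to the first-order Monge–Ampère systems of [10].

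## Appendix A: Proof of Proposition 1

It suffices to treat one value $c$ and then take the Whitney product. A point of $\mathcal E$ is a formal solution $u$ centred at some $x_0$. The fibre over it consists of the solutions of (4) in formal series in $x-x_0$ and $\varepsilon$.

In the coordinates $y,\zeta$, the operator $d_\lambda$ is the exterior derivative in $y$, with parameters $\zeta,\varepsilon$. The right-hand side of (4) has differential $\Omega$, which has constant rank $2k-2$. The formal Darboux theorem with parameters gives a solution $P^\circ,Q^\circ$ of (5) vanishing at the centre. The Poincaré lemma then gives $S^\circ$. The Taylor coefficients are constructed successively by linear algebra and integration of monomials. Locally they can therefore be chosen as smooth functions on $\mathcal E$.

Let $(S,P,Q)$ be any solution. By (5), the forms $d_\lambda P,d_\lambda Q$ span the same space as $d_\lambda P^\circ,d_\lambda Q^\circ$. Hence $P$, $Q$ and $S-S^\circ$ are series in $P^\circ,Q^\circ,\zeta,\varepsilon$. After a linear symplectic change of $P^\circ,Q^\circ$, with the corresponding correction of $S^\circ$, we may use $P,Q^\circ,\zeta,\varepsilon$ as arguments instead. For $G=S-S^\circ+\sum P_\alpha Q^\alpha$, equation (4) is equivalent to
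$$Q=\partial G/\partial P,\qquad P^\circ=\partial G/\partial Q^\circ .$$

Conversely, take any centre for $P$ and any series $G$ such that, at the centre, $\partial G/\partial Q^\circ=0$ and $\det(\partial^2G/\partial P\,\partial Q^\circ)\ne0$. By the formal implicit function theorem, these data determine a unique solution. In both directions each coefficient depends smoothly on finitely many others.

So the centre of $P$ and the unconstrained Taylor coefficients of $G$ are fibre coordinates over $\mathcal E$. The total derivatives preserve the prolongation of (4) and project to those of $\mathcal E$. Hence $\tau_\Sigma$ is a covering. ∎

## Appendix B: Proof of Lemma 1

Let $\mu\in M^N$ solve $\ell\mu=0$ and have nonzero symbol $\Phi\in\Gamma_N$. The derivation
$$\{h,\cdot\}=\sum_i\big(h_{\xi_i}D_i-(D_ih)\,\partial_{\xi_i}\big)$$
annihilates $h$, so it acts on functions on the cone.

**1) The symbol satisfies $\{h,\Phi\}=0$.** Since $h=0$ in $\Gamma$, we have $\ell M^j\subset M^{j+1}$ for all $j$. So $\ell$ induces a map $\mathcal T$ of degree one on symbols, and $\mathcal T\Phi=0$.

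If $\Delta\in\mathcal D$ has principal symbol $\chi$, the identity $\ell\Delta=\Delta\ell+[\ell,\Delta]$ gives
$$\mathcal T(\chi\Phi')=\chi\,\mathcal T\Phi'+\{h,\chi\}\Phi'$$
for every symbol $\Phi'$. As $\mathcal T1=0$, the map $\mathcal T$ agrees with $\{h,\cdot\}$ on polynomials in $\xi$.

Choose a product $\chi$ of powers of $B_1$ and of the $A_1-cB_1$ such that $\chi\Phi$ is a polynomial in $\xi$. Then
$$\{h,\chi\Phi\}=\mathcal T(\chi\Phi)=\{h,\chi\}\Phi,$$
whence $\{h,\Phi\}=0$. Applied to $\mu_0$, the same argument gives $\{h,\lambda\}=0$.

**2) The symbol is constant along each $\Pi_\lambda$.** Near a point with $B\neq0$ and $\lambda\notin\Sigma$, renumber the variables so that the cone is a graph $\xi_n=\nu(\xi')$. With sums over $i<n$, step 1 reads
$$\Delta\Phi+\sum(D_i\nu)\,\Phi_{\xi_i}=0,\qquad \Delta=D_n-\sum\nu_{\xi_i}D_i .$$
Apply $\delta$ at fixed $\xi'$:
$$\Delta(\delta\Phi)+\sum\Phi_{\xi_i}D_i(\delta\nu)=\sum(D_i\Phi)\,(\delta\nu)_{\xi_i}-\sum(D_i\nu)\,(\delta\Phi)_{\xi_i}. \tag{15}$$
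Here $\delta\nu=-\delta h/h_{\xi_n}\in M^r$. Differentiation in the parameters $\xi'$ preserves each $M^j$.

Since $\Phi$ depends on finitely many coordinates, there is a $j$ with $\delta\Phi\in M^j$ for all $\xi'$. If $j>r$, then (15) gives $\Delta(\delta\Phi)\in M^j$, and so $\delta\Phi\in M^{j-1}$ by (11). Hence $\delta\Phi\in M^r$, and the right-hand side of (15) lies in $M^r$.

Take the symbol of (15) in degree $r+1$. Evaluate it at a covector $\eta$ in the subspace $\Pi_\lambda$ through $\xi$. This subspace lies in the cone, so $\eta$ is tangent to the cone at $\xi$, and $\Delta(\eta)=0$. What remains is
$$\kappa(\xi,\eta)\,\partial_\eta\Phi(\xi)=0,$$
where $\partial_\eta$ is the derivative in the direction $\eta$. Both factors are polynomial on $\Pi_\lambda\times\Pi_\lambda$. By (b), $\Phi$ is constant on $\Pi_\lambda$ for all but finitely many $\lambda$.

**3) Conclusion.** The function $\Phi$ is nonzero and homogeneous of degree $N$ along the $\Pi_\lambda$. By step 2, $N=0$ and $\Phi=\Phi(\lambda)$. Using $\{h,\lambda\}=0$ and $A_s(\xi)=\lambda B_s(\xi)$, we find
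$$0=\{h,\Phi\}=B_2(\xi)\,L_1\Phi-B_1(\xi)\,L_2\Phi .$$
Since $B_1,B_2$ are independent on $\Pi_\lambda$, it follows that $L_1\Phi=L_2\Phi=0$. ∎
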